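# Existence, size and re-entrance of the unbroken phase of a $\mathcal{PT}$-symmetric ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tight-binding ring with potentials $a\pm i\eta$ on two sites is known to have, for generic $a\neq0$, a real spectrum at small $\eta$. We determine exactly when this phase exists and, to leading order in the ring size $N$, how large it is. The phase exists if and only if the loss site is not a node of a coupled eigenstate of an auxiliary one-impurity problem. This criterion, and an explicit lower bound on the threshold, hold for any mirror-symmetric network. For the ring we derive an asymptotic formula for the threshold that is uniform in the separation of the two sites. It interpolates between an oscillating $1/N$ law and an exponential law. We also prove that only two configurations keep a real spectrum at fixed $\eta\ne0$ as $N\to\infty$. Finally, we show that the whole spectrum can become real again as $\eta$ grows, and that there can be at least $N/4$ separate unbroken phases.

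## I. Introduction

Hamiltonians with $\mathcal{PT}$ symmetry can have real spectra without being Hermitian [1], and they describe a variety of devices with balanced gain and loss [2]. A basic quantity for such a device is its threshold, the strength of gain and loss at which complex eigenvalues first appear. Tight-binding lattices with a single gain and a single loss are among the simplest systems in which it can be studied.

Much is known for open chains [3,4]. In particular, Barnett and Joglekar [4] obtained exact thresholds, eigenvalue inclusion theorems and large-detuning asymptotics for central and end defects. Rings are harder because their levels are degenerate. A real spectrum can be obtained with unequal couplings [5], or with the gain and loss at opposite sites [6]. Ortega, Benet and Larralde [7] showed that it is generically enough to add a real on-site energy $a$ at both sites. Their argument is perturbative. It neither identifies the exceptional values of $a$ nor estimates the threshold. Later work addressed the breaking of the continuous spectrum by local non-Hermitian terms, including on rings [8], and its restoration while bound states stay complex [9].

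In this work we solve the threshold problem for the ring of Ref. [7]. We first replace "generically" by a necessary and sufficient condition, valid at every size and for any mirror-symmetric network, together with a lower bound. We then obtain the leading asymptotics of the threshold for all separations between gain and loss.

Several mechanisms behind these results are known. Degenerate levels of opposite parity break the symmetry immediately [8,10]. Distant localized states give exponentially small thresholds [4,11]. Yang, Poddubny and Lee [12] recently formulated thresholds as a minimum over two-mode projections, whose accuracy has to be assessed for each model. Here the minimum is explicit, and we prove that it is asymptotically exact even near the band edges, where the levels accumulate.

Next, we classify the configurations in which a real spectrum survives at fixed gain and loss in a large ring. The generic phase of Ref. [7] does not survive, except for adjacent sites and strong potentials.

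Finally, Ref. [7] found that some complex eigenvalues reconvert into real ones. We prove that the entire spectrum can do so, a number of times proportional to $N$. Re-entrant phases had been reported in other models, with competing potentials, pairing terms or coupled resonators [13–15].

## II. The model and its secular function

We consider
$$
H=H_0+\alpha|k\rangle\langle k|+\alpha^*|k'\rangle\langle k'|,\qquad \alpha=a+i\eta\neq0,\qquad \rho=|\alpha|^2 .
\tag{1}
$$
For the ring, $H_0$ has $N\ge3$ sites and unit couplings. The two branches between $k$ and $k'$ have lengths $d\le N/2$ and $L=N-d$, and we write $M=N-2d$. The spectrum is even in $\eta$, so we take $\eta\geq0$. By "unbroken" we mean that all eigenvalues are real. The threshold is
$$
\eta_c=\inf\{\eta>0:\ H\text{ has a non-real eigenvalue}\}.
$$

At first we only assume that $H_0$ is a real symmetric matrix commuting with a reflection that exchanges $k$ and $k'$. Define
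$$
g=\langle k|(E-H_0)^{-1}|k\rangle,\qquad h=\langle k'|(E-H_0)^{-1}|k\rangle,\qquad G_\pm=g\pm h .
$$
The functions $G_\pm$ are the diagonal resolvent elements in the states $(|k\rangle\pm|k'\rangle)/\sqrt2$. Each is therefore a sum of simple real poles with positive residues. The determinant formula for a rank-two perturbation gives $P(E):=\det(E-H)=\det(E-H_0)\,D(E)$, with
$$
D=(1-ag)^2+\eta^2g^2-\rho h^2=1-2ag+\rho\,G_+G_-=G_+G_-(\eta^2-f),
\tag{2}
$$
$$
f=\Big(\frac1{G_+}-a\Big)\Big(a-\frac1{G_-}\Big).
\tag{3}
$$
The non-real eigenvalues are exactly the non-real zeros of $D$, or equivalently the non-real solutions of $f=\eta^2$.

We close the real axis into a circle by adding $\infty$. The poles of $g$ cut this circle into arcs, which we call *cells*. The cell containing $\infty$ is the outer cell, and the others are inner cells. Two observations will be used throughout.

**(A)** *If $D$ is negative somewhere in every cell, the spectrum is real.*

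Indeed, $D(\infty)=1$, so $D$ has as many zeros as poles. Its poles are among those of $g$ and have order at most two. Choose one point with $D<0$ in each cell. These points cut the circle into arcs, each containing one pole of $g$. If $D$ has a simple pole there, it tends to $+\infty$ on one side, so the arc contains a zero. If $D$ has a double pole, the term $\rho G_+G_-$ makes it tend to $+\infty$ on both sides, so the arc contains two zeros. This accounts for all the zeros.

**(B)** *If $f$ has a local maximum with value $t\ge0$ at a real point, then $\eta_c\le\sqrt t$.*

Indeed, for $\eta^2$ slightly above $t$ the equation $f=\eta^2$ has complex solutions near that point, and none of them is real.

We now specialize to the ring. Write $E=2\cos\theta=z+1/z$ and $s=\sin\theta$. Summing the Green function of the infinite chain over periodic images gives
$$
g=\frac{z(1+z^N)}{(1-z^2)(1-z^N)}=-\frac{\cot(N\theta/2)}{2s},\qquad
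h=\frac{z(z^d+z^L)}{(1-z^2)(1-z^N)}=-\frac{\cos(M\theta/2)}{2s\sin(N\theta/2)} .
\tag{4}
$$
The inner cells are $2\pi m/N<\theta<2\pi(m+1)/N$, with $0\le m<\lfloor N/2\rfloor$. Since $\det(E-H_0)=-4\sin^2(N\theta/2)$,
$$
s^2P=\rho\cos^2\frac{M\theta}2-\Big(a\cos\frac{N\theta}2+2s\sin\frac{N\theta}2\Big)^2-\eta^2\cos^2\frac{N\theta}2 .
\tag{5}
$$
The equation $P=0$ is the secular equation of Ref. [7].

Put $S=\sin d\theta$, $C=\cos d\theta$ and $x=\cot(N\theta/2)$. Using $M\theta/2=N\theta/2-d\theta$ and completing the square,
$$
4s^2D=\rho S^2(x-x_*)^2-\frac{\Delta}{\rho S^2},\qquad
x_*=\frac{\rho SC-2as}{\rho S^2},\qquad
\Delta=(\rho S-2asC)^2-4\eta^2s^2S^2 .
\tag{6}
$$
This yields a third observation.

**(C)** *If $S\ne0$ and $\Delta>0$ on the closure of an inner cell, apart from the points $\theta=0,\pi$, then $D$ is negative somewhere in that cell.*

Across the cell, $x$ runs from $+\infty$ to $-\infty$. If the cell does not touch $0$ or $\pi$, then $x_*$ is bounded, so $x=x_*$ at some point, and there $D<0$.

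In the first cell, $\theta x\to2/N$ and $\theta x_*\to b:=(\rho d-2a)/(\rho d^2)$ as $\theta\to0$. If $b<2/N$, the same crossing occurs. Otherwise $P(2)=\rho dL-2aN=\rho d^2(Nb-1)>0$, so $D<0$ for small $\theta>0$. An inner cell touches $\pi$ only for even $N$. That case follows from the symmetry $(\alpha,E)\to(-\alpha,-E)$.

## III. Existence and size of the unbroken phase

### A. Existence of the phase

Let $a\ne0$. In each cell $g$ decreases from $+\infty$ to $-\infty$, so $g=1/a$ has exactly one solution $\varepsilon_j$ there. We call these solutions *levels*. They are eigenvalues of the Hermitian one-impurity Hamiltonian $H_0+a|k\rangle\langle k|$, with eigenvectors $\psi_j=(\varepsilon_j-H_0)^{-1}|k\rangle$. Define
$$
r_j=\left|\frac{\psi_j(k')}{\psi_j(k)}\right|=|a\,h(\varepsilon_j)|,\qquad r=\min_j r_j .
\tag{7}
$$
In the outer cell $G_+$ and $G_-$ have the same sign, so $|h|<|g|$ there, and hence $r<1$.

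**Result 1.** *For any mirror-symmetric network and any $a\ne0$, one has $\eta_c>0$ if and only if $r>0$. Moreover,*
$$
\eta_c\ \ge\ \frac{|a|\,r}{\sqrt{1-r^2}} .
\tag{8}
$$
*For the ring with $2d=N$, $\eta_c>0$ for every $a$. For the ring with $2d<N$, $\eta_c=0$ if and only if $a=0$ or*
$$
a=2\sin\theta\,\cot d\theta\quad\text{for some}\quad\theta=\frac{(2l+1)\pi}{N-2d}\in(0,\pi),\quad l\in\mathbb Z,\quad \sin d\theta\ne0 .
\tag{9}
$$

To prove this, evaluate Eq. (2) at a level:
$$
D(\varepsilon_j)=\frac{\eta^2-\rho\, r_j^2}{a^2}.
\tag{10}
$$
If $\eta<r|\alpha|$, all these numbers are negative, and (A) gives Eq. (8).

If instead $r_j=0$, then $G_+=G_-=1/a$ at $\varepsilon_j$. Both derivatives $dG_\pm/dE$ are negative, so $f$ has a local maximum with value zero. By (B), $\eta_c=0$.

For $a=0$ we have $f=-1/(G_+G_-)$. A common pole of $G_+$ and $G_-$ gives $\eta_c=0$, again by (B). If there is no common pole, all poles of $D$ are simple. For small $\eta$ there is then exactly one zero near each pole, and it is real because non-real zeros come in conjugate pairs. On the ring, the residues of $G_\pm$ at $\theta=2\pi m/N$, $0<m<N/2$, are $2(1\pm\cos d\theta)/N$. A common pole therefore exists exactly when $2d\ne N$.

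It remains to locate the zeros of $h$ on the ring. By Eq. (4), away from the poles of $g$ they are the points $\theta\in(0,\pi)$ with $\cos(M\theta/2)=0$. There are none if $M=0$. At such a point $1/g=-2s\tan(N\theta/2)=2s\cot d\theta$, which gives Eq. (9). This completes the proof.

For example, the ring with $N=5$, $d=1$ and $a=1$ has no unbroken phase around $\eta=0$. Two of its eigenvalues are $1\pm i\eta/\sqrt8+O(\eta^2)$. The diabolical points found in Ref. [7] at $a=0$ thus also occur at nonzero on-site energy.

### B. The threshold of a large ring

Fix $a\ne0$, and define $\kappa>0$ by $2\sinh\kappa=|a|$. For large $N$, the level in the outer cell is a bound state. By Eq. (4), its value of $z$ differs from $\operatorname{sgn}(a)e^{-\kappa}$ by an amount exponentially small in $N$. Its ratio (7) is $r_b=|z^d+z^L|/(1+z^N)$. Hence, uniformly in $d$,
$$
\eta_b:=|a|r_b=(1+o(1))\,|a|\left(e^{-\kappa d}+\sigma e^{-\kappa(N-d)}\right),\qquad \sigma=(\operatorname{sgn}a)^N .
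\tag{11}
$$

The inner levels are $\varepsilon_j=2\cos\tau_j$, where $a\cos(N\tau_j/2)+2\sin\tau_j\sin(N\tau_j/2)=0$. For them,
$$
r_j=\left|\frac{\cos(M\tau_j/2)}{\cos(N\tau_j/2)}\right|=|q(\tau_j)|,\qquad q(\theta)=\cos d\theta-\frac{a\sin d\theta}{2\sin\theta}.
\tag{12}
$$
We associate with each inner level the number
$$
\eta_j=\frac{|a|\,r_j}{\sqrt{1-\lambda_j^2}},\qquad \lambda_j=\frac MN\,\frac{|a|}{\sqrt{a^2+4\sin^2\tau_j}} .
\tag{13}
$$

**Result 2.** *Fix $a\ne0$. As $N\to\infty$, uniformly in $2\le d\le N/2$,*
$$
\eta_c=(1+o(1))\,\eta_*,\qquad \eta_*=\min\Big\{\eta_b,\ \min_j\eta_j\Big\}.
\tag{14}
$$
*The same holds for $d=1$ if $|a|<2$. In the special case $|a|d=2$, $d\geq2$, the inner levels in a small fixed neighbourhood of the band edge $E=2\operatorname{sgn}a$ are omitted from the minimum.*

The proof is given in the Appendix. The only remaining case with $a\neq0$ is $d=1$, $|a|\ge2$, for which Result 3 below gives $\eta_c\to1$. Equation (14) simplifies in two regimes.

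*Fixed separation.* The function $2q$ is the characteristic polynomial of a $d\times d$ Jacobi matrix, with diagonal $(a,0,\dots,0)$ and couplings $(\sqrt2,1,\dots,1)$. Its zeros are therefore simple.

At least one zero lies in $(0,\pi)$. For $d\ge3$ this follows from $q(\pi m/d)=(-1)^m$, $0<m<d$. For $d=2$ it follows from $q(\pi/2)=-1$ and $q(0)+q(\pi)=2$. For $d=1$ it holds when $|a|<2$. Call the zeros in $(0,\pi)$ $\theta_\nu$, and let $\|\cdot\|$ denote the distance to the nearest integer. Then
$$
\eta_c=\frac{1+o(1)}{N}\,\min_\nu\ \frac{\pi|a|\,\big|d(a^2+4\sin^2\theta_\nu)-2a\cos\theta_\nu\big|}{2\sin^2\theta_\nu}\ \left\|\frac{(N-2d)\theta_\nu}{2\pi}-\frac12\right\| .
\tag{15}
$$

To see this, write $a+2is=\sqrt R\,e^{i\beta(\theta)}$. Then $q=\sqrt R\sin(\beta-d\theta)/(2s)$ and $\beta'=2a\cos\theta/R$. The levels are the points where $N\theta/2-\beta\in\pi/2+\pi\mathbb Z$. This phase has derivative $N/2+O(1)$, and at $\theta_\nu$ it equals $M\theta_\nu/2$ modulo $\pi$. The nearest level is thus at distance
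$$
(1+o(1))\,\frac{2\pi}{N}\left\|\frac{M\theta_\nu}{2\pi}-\frac12\right\|
$$
from $\theta_\nu$. Multiplying by $|a|$, by $|q'(\theta_\nu)|=|dR-2a\cos\theta_\nu|/(2s\sqrt R)$ and by $(1-\lambda^2)^{-1/2}\to\sqrt R/(2s)$ gives Eq. (15).

The threshold is therefore at most of order $1/N$, with a sawtooth dependence on $N$. For $d=1$ we have $a=2\cos\theta_\nu$, and the prefactor inside the minimum reduces to $2\pi|a|$.

*Large separation.* For almost every $a$, uniformly in $d\ge(6/\kappa)\ln N$,
$$
\eta_c=(1+o(1))\,|a|\left(e^{-\kappa d}+\sigma e^{-\kappa(N-d)}\right).
\tag{16}
$$

To prove this, restrict $a$ to a compact set not containing zero. An inner level $\tau$ determines $a=-2\sin\tau\tan(N\tau/2)$. For large $N$ we have $\sin\tau\ge1/N$, since otherwise $|a|\le4/N$. It follows that $|da/d\tau|=O(N^2)$.

The set of $\tau$ with $|\cos(M\tau/2)|<N^{-5}$ has length $O(N^{-5})$. Since $r_j\ge|\cos(M\tau_j/2)|$, the set of $a$ for which some inner $r_j$ is below $N^{-5}$ has measure $O(N^{-3})$. This is summable over $N$ and $d\le N/2$. By the Borel–Cantelli lemma, for almost every $a$ and all large $N$, every $\eta_j$ is at least $|a|N^{-5}$. In the stated range $\eta_b=O(N^{-6})$, so the bound state determines the minimum.

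## IV. Large rings at fixed gain and loss

Result 2 shows that the phase around $\eta=0$ usually collapses as $N$ grows. It does not exclude a real spectrum at larger $\eta$. To settle this question, define
$$
\Omega=\{\alpha:\ |\alpha|\ge2,\ |\operatorname{Im}\alpha|\le1\}.
$$

**Result 3.** *(i) Let $d=1$ and $\alpha\in\Omega$. The spectrum is real for every $N\ge3$ with $a^N>0$. If $a^N<0$, it is real whenever $\eta^2\le1-2(a^2-1)|a|^{-N}$.*

*(ii) Fix $\alpha$ with $\eta>0$. For all sufficiently large $N$ and all $d$, the ring has non-real eigenvalues unless*

- *$d=1$ and $\alpha\in\Omega$, or*
- *$2d=N$, $a=0$ and $\eta\le2$.*

The second configuration is already known to have a real spectrum [6,7].

### A. Adjacent gain and loss

For $d=1$,
$$
\Delta=s^2\left[(\rho-2a\cos\theta)^2-4\eta^2s^2\right].
\tag{17}
$$
If $|\alpha|>2$, then $2|a\cos\theta|+2\eta s\le2|\alpha|<\rho$. Hence $\Delta>0$ on $(0,\pi)$, and (C) applies to every inner cell.

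For the outer cell, put $w=z^N$. Equations (2) and (4) give
$$
(1-z^2)(1-w)^2D=(1-z^2)(1-w)^2-2az(1-w^2)+\rho(z^2-w^2).
\tag{18}
$$
In $\Omega$ we have $|a|\ge\sqrt3$, so we may take $z=1/a$. The right side becomes
$$
(\eta^2-1)z^2-2w(1-z^2)-w^2(\rho-3+z^2).
$$
This is strictly negative under either hypothesis of (i), so (A) proves (i) for $|\alpha|>2$. The case $|\alpha|=2$ follows by increasing $|a|$ slightly and using continuity of the eigenvalues.

### B. Absence of other real spectra

Suppose (ii) fails along a sequence with $N\to\infty$. Passing to a subsequence, either $d$ is constant or $d\to\infty$.

The matrix $H^p-H_0^p$ has rank at most $2p$ and norm bounded independently of $N$. The normalized moments of $H$ therefore have the same limits as those of $H_0$. Since the eigenvalues are assumed real, every interval $I\subset(0,\pi)$ of quasi-momenta must contain
$$
N|I|/\pi+o(N)
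\tag{19}
$$
eigenvalues. We reach a contradiction in each of four cases, which together are exhaustive.

*1. The case $a=0$, $\eta<2$, $M>0$.* Equation (5) becomes
$$
-s^2P=\eta^2\sin^2\frac{M\theta}{2}+(4s^2-\eta^2)\sin^2\frac{N\theta}{2}.
\tag{20}
$$
Where $2s>\eta$, the only zeros are double zeros at $\theta=2\pi m/N$ with $N\mid Mm$. Since $0<M<N$, two consecutive values of $m$ cannot both qualify. This gives at most half the number required by Eq. (19).

*2. Constant $d$ and $a\ne0$, with $d\ge2$ or $|\alpha|<2$.* If $\Delta<0$ on an interval, Eq. (6) gives $D>0$ there. At the free levels in that interval, $P=-\rho S^2/s^2\ne0$. The interval then contains no eigenvalue, contrary to Eq. (19). So it suffices to find one point with $\Delta<0$.

For $d\ge2$, the function $\rho S-2asC$ equals $-2as$ times the function $q$ with $a$ replaced by $\rho/a$. It therefore has a zero in $(0,\pi)$. At this zero $S\ne0$, so $\Delta<0$.

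For $d=1$ and $|\alpha|<2$, we have $\rho-2a\cos\theta<2\eta s$ at $\theta=\arg\alpha$. If the left side is nonnegative, Eq. (17) gives $\Delta<0$ there. Otherwise the left side vanishes between $\arg\alpha$ and $\pi/2$, and $\Delta<0$ at that zero.

*3. Non-real bound states.* The function $D$ converges locally uniformly in the disc $|z|<1$. By Hurwitz's theorem, a non-real zero of the limit in this disc produces non-real eigenvalues for large $N$. Such a zero exists in the following situations.

- Let $d=1$, $|\alpha|\ge2$ and $\eta>1$. By Eq. (18), $(1-z^2)D\to(1-az)^2+(\eta^2-1)z^2$. The zeros satisfy $1/z=a\pm i\sqrt{\eta^2-1}$, so $|z|^{-2}=\rho-1>1$.
- Let $d$ be constant, $a=0$ and $\eta\ge2$. Then $(1-z^2)D\to1-z^2+\eta^2(z^2+z^4+\dots+z^{2d})$. The leading coefficient exceeds the constant term, so some zero lies in the disc. The polynomial is positive on $(-1,1)$, so this zero is not real.
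- Let $d\to\infty$, with $a\neq0$ or $\eta>2$. Then $(1-z^2)^2D\to(1-z^2-\alpha z)(1-z^2-\alpha^*z)$. The zeros of the first factor are non-real and have product $-1$. They lie on the unit circle only if $\alpha\in i[-2,2]$, so one of them is in the disc.

*4. The case $d\to\infty$, $\alpha=2i$, $M>0$.* Equations (2) and (4) give
$$
D=\frac{(1+z^2)^2}{(1-z^2)^2}\,(1-J^2),\qquad J=\frac{2z^{d+1}(1-z^M)}{(1+z^2)(1-z^N)} .
$$
For $-1<z<1$ we have $D=1+4G_+G_-\ge1$. A real spectrum therefore forces $J$ to omit the values $\pm1$ in the disc.

Write $J=\Lambda\circ\varphi$, where $\Lambda$ is a universal covering of $\mathbb C\setminus\{\pm1\}$ by the disc and $\Lambda(0)=\varphi(0)=0$. The map $\varphi$ vanishes to order $d+1$ at the origin, so Schwarz's lemma gives $|\varphi(z)|\le|z|^{d+1}$. Thus $|J|$ is bounded by an absolute constant when $|z|^{d+1}=1/2$. On the other hand, at $z=iy$ with $y>0$ and $y^{d+1}=1/2$,
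$$
|J|\ge\frac{1-y^M}{2(1-y^2)}\ge\frac18\min(M,d).
$$
Hence $M$ is bounded, and we may take it constant.

There is now an interval near $\pi/2$ on which $|\sin(M\theta/2)|>|\cos\theta|$. This is clear if $\sin(M\pi/4)\ne0$. Otherwise $M\ge4$, and it follows by comparing slopes at $\pi/2$. By Eq. (20) this interval contains no eigenvalue, contrary to Eq. (19). This completes the proof of Result 3.

## V. Reconversion of the whole spectrum

Results 1–3 already imply a re-entrant phase whose width does not shrink with $N$. Take $d=1$ and $\sqrt3<a<2$, with $a$ outside the countable union of the sets (9). The spectrum is real up to a positive threshold $\eta_c=O(1/N)$. At any fixed $0<\eta<\sqrt{4-a^2}$, it has non-real eigenvalues once $N$ is large. It is then entirely real again, for every $N$, throughout
$$
\sqrt{4-a^2}\le\eta\le1 .
\tag{21}
$$

With the gain and loss at opposite sites, the symmetry can be restored many times.

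**Result 4.** *Let $N=2d$. For all sufficiently small $a\ne0$, depending on $N$, the set of $\eta\ge0$ with real spectrum has at least $\lceil N/4\rceil$ connected components. For any $N$, $d$ and $a$, it has at most $2N-1$.*

For $M=0$, Eq. (5) factorizes in terms of Chebyshev polynomials:
$$
P=U_{d-1}(E/2)\,Q(E),\qquad Q=(E^2-4+\rho)\,U_{d-1}(E/2)-4a\,T_d(E/2).
\tag{22}
$$
The first factor has the real zeros $E_m=2\cos(\pi m/d)$, $0<m<d$. Put $s_m=\sin(\pi m/d)$.

The numbers $2s_m$ with $m<d/2$ divide $(0,2)$ into $\lceil d/2\rceil=\lceil N/4\rceil$ intervals. Choose one value of $\eta$ inside each. At $a=0$, the zeros of $Q$ are the $E_m$ and $\pm\sqrt{4-\eta^2}$, which are real and distinct. They therefore remain real for small $a$.

Now take $\eta^2=4s_m^2-a^2$. Replacing $m$ by $d-m$ if necessary, we can assume $aE_m>0$. Then
$$
Q=(E^2-E_m^2)\,U_{d-1}(E/2)-4a\,T_d(E/2).
$$
The first term has a double zero at $E_m$, with quadratic coefficient $-(-1)^m dE_m/s_m^2$. Also $T_d(E_m/2)=(-1)^m$. As $a\to0$, two zeros therefore satisfy
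$$
(E-E_m)^2=-\frac{4as_m^2}{dE_m}\,(1+o(1)),
\tag{23}
$$
and are not real. The chosen values of $\eta$ are thus separated by broken phases, which proves the lower bound.

For the upper bound, the number of non-real solutions of $f=\eta^2$ is locally constant unless $\eta^2$ is a critical value of $f$. The degrees of $G_\pm$ are at most the dimensions of the even and odd subspaces, so $f$ has degree at most $N$. It has at most $2N-2$ critical values, and the bound follows. Linear growth in $N$ is therefore the largest possible.

## VI. Summary and Conclusions

We have turned the generic existence statement of Ref. [7] into an exact criterion. For any mirror-symmetric network, the amplitude ratio $r$ of a Hermitian one-impurity problem decides whether an unbroken phase exists and bounds its width from below. On the ring the exceptional on-site energies are given by Eq. (9).

The threshold of a large ring is given by Eq. (14). At fixed separation it is set by band states and follows the sawtooth law (15). At large separation, for almost every $a$, it is set by the impurity bound states and is exponentially small. A real spectrum survives at fixed gain and loss only for adjacent sites with $\alpha\in\Omega$, or for opposite sites with $a=0$ and $\eta\le2$. Both geometries also support re-entrant phases: a size-independent one for adjacent sites, and a number proportional to $N$ for opposite sites with small $a\neq0$.

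Our threshold formula is asymptotic at fixed $a$, and we have not estimated its rate of convergence. The crossover in which $a\to0$ as $N\to\infty$ remains open.

## Appendix: Derivation of the threshold formula

To prove Result 2, including its uniformity, it suffices to consider sequences $N\to\infty$ along which $d$ is constant or $d\to\infty$. Constants may depend on $a$, and on $d$ when $d$ is constant. If $\eta_*=0$, Result 1 gives $\eta_c=0$, so we assume $\eta_*>0$.

**1. The special band edge.** Suppose $a=2/d$ with $d\ge2$. The case $a=-2/d$ follows from the invariance of $\Delta$ under $(a,\theta)\to(-a,\pi-\theta)$. For small $\theta$,
$$
\rho-2as\cot d\theta-2\eta s=(\eta-s)^2+\Big(\frac13+\frac{2}{3d^2}\Big)\theta^2+O(\theta^4),
$$
where the remainder does not depend on $\eta$. Hence there is a $\theta_0>0$ such that $S\ne0$ and $\Delta>0$ on $(0,2\theta_0]$ for all $\eta$. By (C), for large $N$ every cell with $\tau_j\le\theta_0$ contains a point with $D<0$. These are the omitted levels, and we disregard them from now on. The function $q$ has no zero in $(0,2\theta_0]$, since $\Delta=4a^2s^2q^2$ at $\eta=0$.

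**2. The relevant levels.** We have $\eta_*d^4\to0$. For $d\to\infty$ this follows from Eq. (11). For constant $d$, some level lies within $2\pi/N$ of a zero of $q$ in $(0,\pi)$, so $\eta_*=O(1/N)$.

Call an inner level $\tau=\tau_j$ *active* if $\xi:=|a|r_j\le\eta_*$, and put $s_0=\sin\tau$. We claim that active levels satisfy $s_0\ge c/d$ for some $c>0$.

For constant $d$, this holds because $q(0)=1-ad/2$ and $q(\pi)=(-1)^d(1+ad/2)$ are nonzero, except at an edge already removed. For $d\to\infty$, the inequality $s_0\le1/d$ would give $|\sin d\tau|/s_0\ge2d/\pi$. Then $r_j\ge|a|d/\pi-1$, which is impossible for an active level.

With $\omega=\xi/s_0^2$, we conclude that, uniformly over active levels,
$$
\omega/s_0^2\to0,\qquad Ns_0^2+d\to\infty .
\tag{A1}
$$

**3. The maximum of $f$ near an active level.** Put $R=a^2+4s_0^2$ and $\lambda=\lambda_j$. At $\theta=\tau$,
$$
\Big|\sin\frac{N\tau}2\Big|=\frac{|a|}{\sqrt R},\qquad
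\Big|\cos\frac{N\tau}2\Big|=\frac{2s_0}{\sqrt R},\qquad
\cos\frac{M\tau}2=O(\xi s_0).
$$
Consider the window $|\theta-\tau|\le K\xi/(Ns_0)$, with $K$ a fixed large constant. Across it, the phases $N\theta/2$ and $M\theta/2$ change by $O(\omega s_0)$, and $s/s_0=1+O(\omega/N)$. The window therefore lies inside the cell, and on it
$$
\cos\frac{N\theta}2=O(s_0),\qquad\cos\frac{M\theta}2=O(\omega s_0),\qquad g=\frac1a+O(\omega),\qquad h=O(\omega).
$$
Differentiating Eq. (4) with respect to $\theta$ gives
$$
g'=\frac{N}{4s\sin^2(N\theta/2)}-g\cot\theta,\qquad
h'=\frac{M\sin(M\theta/2)}{4s\sin(N\theta/2)}-h\Big(\cot\theta+\frac N2\cot\frac{N\theta}2\Big).
$$
With $g_1=NR/(4a^2s_0)$, it follows that
$$
g'=g_1\left[1+O(\omega+1/N)\right],\qquad h'=g_1\left[\pm\lambda+O(\omega)\right],
$$
with a fixed sign on the window.

The number $\lambda$ can be close to one, so these errors must be compared with $1-\lambda$. We have
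$$
1-\lambda\ge\frac{1-\lambda^2}{2}=\frac2R\Big(s_0^2+\frac{a^2dL}{N^2}\Big)\ge c\Big(s_0^2+\frac dN\Big).
$$
By Eq. (A1), both errors are $o(1-\lambda)$. Thus $G_+'$ and $G_-'$ equal $g_1(1+\lambda)$ and $g_1(1-\lambda)$, in some order, up to factors $1+o(1)$.

At $\tau$ we have $G_\pm-1/a=\pm h_0$, with $|h_0|=\xi/a^2$. These two functions therefore vanish on opposite sides of $\tau$, at distances
$$
(1+o(1))\,\frac{|h_0|}{g_1(1\pm\lambda)}=O\Big(\frac{\xi}{Ns_0}\Big).
$$
The last bound does not depend on $K$, so both zeros lie in the window when $K$ is large enough. They are separated by $\ell=(1+o(1))\,2|h_0|/[g_1(1-\lambda^2)]$.

Between the two zeros, $(G_+-1/a)(1/a-G_-)$ is positive. Up to a factor $1+o(1)$ it equals a parabola, whose maximum is
$$
\frac{g_1^2(1-\lambda^2)\,\ell^2}{4}=(1+o(1))\,\frac{h_0^2}{1-\lambda^2}.
$$
Finally, $f=a^2(G_+-1/a)(1/a-G_-)/(G_+G_-)$ and $G_+G_-=(1+o(1))/a^2$. Hence $f$ has a local maximum in this cell at which
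$$
f=(1+o(1))\,\eta_j^2,\qquad G_+G_->0 .
\tag{A2}
$$

When $d\to\infty$, the same conclusion holds at the bound state, with $\eta_b$ in place of $\eta_j$. Indeed, on a fixed neighbourhood of $E=2\operatorname{sgn}(a)\cosh\kappa$, Eq. (4) shows that $dg/dE$ converges uniformly to a nonvanishing function, while $h$ and $dh/dE$ tend uniformly to zero. The preceding argument then applies in the variable $E$, with $\lambda=0$.

**4. Conclusion.** The level attaining $\eta_*$ is either active or the bound state. For large $N$, the latter is possible only if $d\to\infty$. Equation (A2) and (B) give $\eta_c\le(1+o(1))\eta_*$.

Conversely, fix $\delta>0$ and let $\eta\le(1-\delta)\eta_*$. In every cell with $|a|r_j>\eta$, including the outer cell, Eq. (10) gives $D(\varepsilon_j)<0$. Every other retained level is active. For large $N$, Eq. (A2) provides a point of its cell with $f>\eta^2$ and $G_+G_->0$. There $D<0$ by Eq. (2). Observation (A) now shows that the spectrum is real. Hence $\eta_c\ge(1-\delta)\eta_*$ for all large $N$, which proves Eq. (14).
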